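\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hs}{h_{\mathrm{si}}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\point}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Hamiltonian distributive quasigroups]{Classification and enumeration of hamiltonian distributive quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamiltonian distributive quasigroups of any cardinality are shown to correspond, up to isomorphism, to modules over $\mathbb Z[\x,\x^{-1},(1-\x)^{-1}]$ with an alternating trilinear map of a certain kind. The subdirectly irreducible non-medial ones are listed without repetition and are counted for every order by a product formula. The finite orders of arbitrary non-medial ones are exactly the multiples of $729$ not congruent to $2$ modulo $4$. There are $90$ of order $3^7$ and $3^{\Theta(n^2)}$ of order $3^n$. At order $3^n$, the largest index of the centre is $3^{\Theta(n^{2/3})}$ and the largest associator has $3^{\Theta(n^{3/5})}$ elements.
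\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Dedekind \cite{De} determined the finite groups in which all subgroups are normal, and Norton \cite{No} took up the same question for loops. Quasigroups with this property are called hamiltonian. They include all medial quasigroups, and Soublin \cite[p.~175]{So} asked whether a hamiltonian distributive quasigroup has to be medial.

Kepka \cite{Ke} proposed an approach through quasimodules and cocyclic modules. Herbera, Kepka and N\v emec \cite{HKN} carried it out. They proved that a non-medial hamiltonian distributive quasigroup has at least $729$ elements and that exactly two have this order, and they left the description of the whole class open. Their theorem is the one recorded in the survey \cite{St}, and we know of no later progress on the question. The computer enumeration of all non-medial distributive quasigroups in \cite{JSV} stops at order $243$.

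The aim of this paper is to describe the whole class. We show that its isomorphism classes correspond bijectively to those of pairs $(M,\omega)$. Here $M$ is a module over $R=\mathbb Z[\x,\x^{-1},(1-\x)^{-1}]$, and $\omega:M^3\to M$ is an alternating trilinear map, annihilated by $3$ and $1+\x$, with $\omega(x,y,z)\in Rx$ for all $x,y,z$.

For subdirectly irreducible quasigroups, the isomorphism problem then disappears. The non-medial ones correspond bijectively to pairs consisting of an ideal of $\mathbb Z_3[[t]]$ and a non-zero alternating trilinear form on an $\F_3$-space attached to that ideal. Those of order $3^n$ with centre of index $3^r$, $r\ge3$, are counted by the coefficient of $z^n$ in
\[
\frac{\gamma_r\,z^{r(r+1)/2}}{\prod_{i=1}^r(1-3^iz^i)\ \prod_{j\ge1}(1-3^{j-1}z^j)},
\]
where $\gamma_r$ is the number of non-degenerate alternating trilinear forms on $\F_3^r$. The two quasigroups of \cite{HKN} account for the term $2z^6$.

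This formula suggests that $3^{r(r+1)/2}$ might be a lower bound for the order in general, extending the bound $729$. That is false without subdirect irreducibility, and the correct exponent is shown to be of order $r^{3/2}$. We solve the corresponding problem for the associator as well. We also find all possible orders, classify the $90$ quasigroups of order $3^7$, and show that there are $3^{\Theta(n^2)}$ of order $3^n$. The constants in the $\Theta$-estimates are not determined.

Several ingredients come from elsewhere. The trilinear twisting of an addition is taken from \cite{KN} and \cite[Section~6]{HKN}, where it is used to represent certain finite quasimodules. We add the infinite case and the isomorphism criterion. For finite Moufang loops of class two without operators, a related description is due to Hsu \cite{Hs}. The r\^ole of cocyclic modules was recognized in \cite{Ke} and \cite{HKN}. The total number of ideals of given index goes back to Lustig \cite{Lu}. The nested pairs of ideals in Section~4 were studied over $\mathbb C$ by Nakajima and Yoshioka \cite{NY}, and were used by Hsiao and Szenes \cite{HS} to sort ideals by their number of generators. We give a direct count valid over $\mathbb Z_3$. Lemma~5.3 combines the generic rank argument of Flanders \cite{Fl} with the multiplicity estimate of \cite{DKSS}. For comparisons of ranks of this kind see \cite{CM} and \cite{MZ}.

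Section~1 fixes notation and lists the results we quote. Section~2 passes from quasimodules to pairs $(M,\omega)$, and Section~3 constructs examples. Cocyclic modules are treated in Section~4, the estimates are proved in Section~5, and Section~6 deals with the two smallest orders. The main theorems are assembled in Section~7.

\section{Preliminaries}

\point{1.1 (Quasigroups)}
A quasigroup is \emph{distributive} if it satisfies $x(yz)=(xy)(xz)$ and $(xy)z=(xz)(yz)$. It is \emph{medial} if it satisfies $(xy)(uv)=(xu)(yv)$. Congruences are required to respect both divisions as well as the multiplication. A subquasigroup is \emph{normal} if it is a block of a congruence, and a quasigroup is \emph{hamiltonian} if all its subquasigroups are normal.

\point{1.2 (Rings and modules)}
Put $R=\mathbb Z[\x,\x^{-1},(1-\x)^{-1}]$, $t=1+\x$, $I=(3,t)$ and $\F=R/I=\F_3$. The $I$-adic completion of $R$ is $S=\mathbb Z_3[[t]]$, where $\mathbb Z_3$ denotes the $3$-adic integers. It is a regular local ring of dimension two with maximal ideal $\m=(3,t)$. A \emph{finite} module is one with finitely many elements. A module is \emph{cocyclic} if it has a least non-zero submodule.

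Let $E$ be the injective hull of the $R$-module $\F$, and identify $\F$ with $\Soc E$. We use Matlis duality \cite[\S18]{Ma} in the following form. The module $E$ is an $S$-module with $\operatorname{End}_R E=S$. Its $R$-submodules are the modules $E_J=\{e\in E\mid Je=0\}$, one for each ideal $J$ of $S$, and $\Hom(E_J,E)=S/J$. The functor $\Hom(-,E)$ is a length-preserving duality of finite $S$-modules.

In particular, $V_J=E_J/\m E_J$ is dual to $(J:\m)/J$. Denote its dimension by $\rho(J)$. A non-zero ideal $J$ with $\mu$ minimal generators has a resolution $0\to S^{\mu-1}\to S^\mu\to J\to0$, and $(J:\m)/J\simeq\operatorname{Tor}_2^S(S/J,\F)$. Hence
\begin{equation}
\dim J/\m J=\rho(J)+1\qquad(J\ne0).
\end{equation}

A finite $R$-module decomposes as $M=M_I\times M'$, where $M_I$ is a finite $S$-module and $IM'=M'$. Every submodule decomposes accordingly.

\point{1.3 (Quasimodules)}
A \emph{quasimodule} is a commutative Moufang loop $Q(+)$ with a scalar multiplication by $R$ that obeys the unitary module laws and satisfies $IQ\subseteq Z(Q)$, where $Z(Q)$ is the centre. We write $[x,y,z]=((x+y)+z)-(x+(y+z))$, and $A(Q)$ is the subloop generated by these associators. The following facts are known.
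\begin{enumerate}
\item[(a)] The formula $xy=\x x+(1-\x)y$ defines an equivalence between the varieties of quasimodules and of pointed distributive quasigroups. It induces a bijection between the isomorphism classes of quasimodules and those of distributive quasigroups. Modules correspond to medial quasigroups. Hamiltonian quasimodules (those with all subquasimodules normal) correspond to hamiltonian quasigroups \cite[9.1--9.3]{HKN}.
\item[(b)] We have $IA(Q)=0$. If $Q$ is hamiltonian, then $A(Q)\subseteq Z(Q)$ \cite[5.1, 7.2]{HKN}.
\item[(c)] If $A(Q)\subseteq Z(Q)$, the associator is alternating and additive in each variable \cite{Br}.
\end{enumerate}
By the centre and the associator of a distributive quasigroup we mean those of its quasimodule.

When $A(Q)\subseteq Z(Q)$, the inner mappings of $Q(+)$ are generated by the maps $x\mapsto x+[x,y,z]$. A subloop is normal exactly when these maps preserve it. So $Q$ is hamiltonian if and only if $A(Q)\subseteq Z(Q)$ and $[x,y,z]\in Rx$ for all $x,y,z$.

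\point{1.4 (Hamiltonian forms)}
A \emph{hamiltonian form} on an $R$-module $M$ is an alternating $R$-trilinear map $\omega:M^3\to M$ such that
\[
I\omega=0\qquad\text{and}\qquad\omega(x,y,z)\in Rx\quad\text{for all }x,y,z\in M.
\]
These forms constitute an $\F$-space $H(M)$. Let $Z(\omega)=\{x\mid\omega(x,M,M)=0\}$ be the radical of $\omega$, and let $A(\omega)$ be the span of its values.

Clearly $IM\subseteq Z(\omega)$. We also have $A(\omega)\subseteq Z(\omega)$. Indeed, suppose $Iw=0$ and $\omega(w,y,z)\ne0$. This value lies in $Rw\cap Ry$ and hence equals $\pm w$. Thus $w\in Ry$, which forces $\omega(w,y,z)=0$, a contradiction.

If $M$ is finite, the hamiltonian forms on $M$ are precisely those pulled back from $M_I$, by the last paragraph of 1.2. We then write
\[
r=\dim M/Z(\omega),\qquad d=\dim A(\omega).
\]

\section{Twisted modules}

Let $Q$ be a quasimodule and $Z$ a submodule with $IQ+A(Q)\subseteq Z\subseteq Z(Q)$. Then $V=Q/Z$ is an $\F$-space. Let $A\subseteq Z$ be a submodule with $IA=0$, and let $\tau:V^3\to A$ be trilinear with $\tau(u,u,v)=0$. We regard maps on $V$ as maps on $Q$ and put
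\begin{gather*}
c(x,y)=\tau(x,y,x-y),\qquad x\circ y=x+y+c(x,y),\\
\overline\tau(x,y,z)=\tau(x,y,z)+\tau(y,z,x)+\tau(z,x,y).
\end{gather*}
Denote by $Q^\tau$ the set $Q$ with the addition $\circ$ and the original scalar multiplication.

\begin{claim}{2.1 Lemma}
\textup{(i)} $Q^\tau$ is a quasimodule with associator $[x,y,z]+\overline\tau(x,y,z)$. The submodule $Z$ and the factor $V$ are unchanged, and $(Q^\tau)^{\tau'}=Q^{\tau+\tau'}$.

\textup{(ii)} If $\overline\tau=0$, there is an isomorphism $Q\to Q^\tau$ inducing the identity on $Z$ and on $V$.

\textup{(iii)} Every alternating trilinear map $V^3\to A$ has the form $\overline\tau$.
\end{claim}

\begin{proof}
(i) The function $c$ is symmetric and vanishes when an argument lies in $Z$. The equation $x\circ y=w$ determines first the class of $y$ in $V$ and then $y$ itself. So $\circ$ is a commutative loop operation.

Expanding in characteristic $3$, we see that both $c(y,z)+c(2x,y+z)$ and $c(x,y)+c(x,z)+c(x+y,x+z)$ equal $c(y,z)+\tau(x,y+z,x+y+z)$. This gives the Moufang law $(x\circ x)\circ(y\circ z)=(x\circ y)\circ(x\circ z)$. Further,
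\begin{align*}
c(x+y,z)&=c(x,z)+c(y,z)+\tau(x,z,y)+\tau(y,z,x),\\
c(x,y+z)&=c(x,y)+c(x,z)-\tau(x,y,z)-\tau(x,z,y),
\end{align*}
and therefore
\begin{equation}
c(x,y)+c(x+y,z)-c(y,z)-c(x,y+z)=\overline\tau(x,y,z).
\end{equation}
This yields the stated associator and shows that $Z$ remains central. The module laws follow from $c(\alpha x,\beta x)=0$ and $c(\alpha x,\alpha y)=\alpha^3c(x,y)=\alpha c(x,y)$ for $\alpha,\beta\in R$. The remaining assertions are immediate from the definition.

(ii) By (2), the rule $(u,a)+(v,b)=(u+v,a+b+c(u,v))$ makes $V\times A$ an abelian group. It is annihilated by $3$, since $c(u,u)=c(2u,u)=0$. Its projection onto $V$ therefore has an additive section $v\mapsto(v,\sigma(v))$. Thus $\sigma(u+v)=\sigma(u)+\sigma(v)+c(u,v)$, and $\sigma(\alpha v)=\alpha\sigma(v)$ for $\alpha\in\F$. The required isomorphism is $x\mapsto x+\sigma(x)$.

(iii) Let $\omega$ be the given map and $(e_i)$ a linearly ordered basis of $V$. Put $\tau(e_i,e_j,e_k)=-\tau(e_j,e_i,e_k)=\omega(e_i,e_j,e_k)$ for $i<j<k$, and let $\tau$ vanish on all other triples of basis vectors. Then $\overline\tau$ is alternating and agrees with $\omega$ on increasing triples.
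\end{proof}

Given $\omega\in H(M)$, take $Z=Z(\omega)$ and $A=A(\omega)$. Choose $\tau$ with $\overline\tau=\omega$, and put $Q(M,\omega)=M^\tau$.

\begin{claim}{2.2 Proposition}
The assignment $(M,\omega)\mapsto Q(M,\omega)$ induces a bijection from the isomorphism classes of modules with a hamiltonian form onto the isomorphism classes of hamiltonian quasimodules. The quasimodule $Q(M,\omega)$ has centre $Z(\omega)$ and associator subloop $A(\omega)$. It is subdirectly irreducible if and only if $M$ is cocyclic.
\end{claim}

\begin{proof}
The associator of $M^\tau$ is $\omega$, and the sets $Rx$ are the same in $M$ and in $M^\tau$. So $M^\tau$ is hamiltonian by 1.3 and has the stated centre and associator subloop. Each of the two conditions in the last assertion says that the non-zero sets $Rx$ have a non-zero intersection.

Let $Q$ be a hamiltonian quasimodule with associator $\omega$. By 1.3 and 2.1(iii), we have $\omega=\overline\tau$ for some $\tau:(Q/Z(Q))^3\to A(Q)$. Then $M=Q^{-\tau}$ is associative and hence a module. The map $\omega$ is a hamiltonian form on $M$, and $Q=M^\tau$.

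Now take $(M,\omega)$ and $(M',\omega')$, with choices $\tau$ and $\tau'$. An isomorphism of the pairs carries $\tau$ to some $\tau''$ with $\overline{\tau''}=\omega'=\overline{\tau'}$. Then $M^\tau\simeq M'^{\tau''}\simeq M'^{\tau'}$ by 2.1(i),(ii). In particular, the choice of $\tau$ is immaterial.

Conversely, an isomorphism $\varphi:M^\tau\to M'^{\tau'}$ preserves centres and associators. So it too carries $\tau$ to some $\tau''$ with $\overline{\tau''}=\omega'$. It is then an isomorphism of $M=(M^\tau)^{-\tau}$ onto $M'^{\tau'-\tau''}$. Compose it with the isomorphism $M'^{\tau'-\tau''}\to M'$ given by 2.1(ii). The latter is the identity on $Z(\omega')$ and on $M'/Z(\omega')$, so the composite carries $\omega$ to $\omega'$.
\end{proof}

Let $M$ be a finite $S$-module and $N=\Hom(M,E)$. Then $\Soc N$ is the dual space of $M/\m M$, and $N/\m N$ is the dual space of $\Soc M$. Hence alternating trilinear maps $\omega:M^3\to M$ with $I\omega=0$ correspond bijectively to linear maps
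\[
N/\m N\to\Lambda^3\Soc N,\qquad f\mapsto\omega_f=f\omega .
\]
Let $U_f\subseteq\Soc N$ be the annihilator of the radical of $\omega_f$. It is the least subspace $U$ with $\omega_f\in\Lambda^3U$.

\begin{claim}{2.3 Lemma}
The map $\omega$ is hamiltonian if and only if $U_f\subseteq\Soc(Sf)$ for every $f\in N$.
\end{claim}

\begin{proof}
An element lies in $Sx$ exactly when it is killed by every $f\in N$ with $f(x)=0$. So $\omega$ is hamiltonian exactly when, for each $f$, the kernel of $f$ lies in the radical of $\omega_f$. The elements of $N$ vanishing on this kernel are the multiples of $f$.
\end{proof}

\section{Three examples}

\point{3.1}
Let $k\ge3$, and let $O$ be the ring of integers of the unramified extension of $\mathbb Q_3$ of degree $k$. Choose $\theta\in O$ whose residue generates the field $O/3O$. Put $M=O/3^kO$ and let $t$ act as $3\theta$. Then $M$ has length $k^2$ and $\m M=3M$. Both $M/\m M$ and $\Soc M=3^{k-1}M$ have dimension $k$.

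For $x\notin3M$, the elements $3^{k-1-i}t^ix=3^{k-1}\theta^ix$, $0\le i<k$, span $\Soc M$. Consequently \emph{every} alternating trilinear map $(M/\m M)^3\to\Soc M$ is a hamiltonian form, and $\dim H(M)=k\binom k3$.

\medskip
The other two examples come from the following construction.

\begin{claim}{3.2 Lemma}
Let $V,W$ be $\F$-spaces of finite dimensions $r,d$. Let $\omega:V^3\to W$ be alternating and trilinear, with zero radical and with values spanning $W$. Suppose that $L\ge1$ and that $T_0,\dots,T_L:V\to W$ are linear maps such that $\omega(v,V,V)$ lies in the span of $T_0v,\dots,T_Lv$ for every $v\in V$. Then there is a finite $S$-module $M$ of length at most $\min(r,d)\binom{L+2}2$, with $M/\m M=V$ and $\Soc M=W$, on which $\omega$ is a hamiltonian form.
\end{claim}

\begin{proof}
Put $X=(S/\m^{L+1})^r$ and identify $X/\m X$ with $V$. The rule $3^{L-i}t^ix\mapsto T_ix$ defines a linear map of $\m^LX\simeq V^{L+1}$ onto $W$. Factoring out its kernel gives a module $M_0$ with $M_0/\m M_0=V$ and $\m^LM_0=W$, in which $\omega(x,y,z)\in\m^Lx$.

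Let $Y\subseteq M_0$ be a submodule maximal subject to $Y\cap W=0$. If $x\notin\m M_0$, then $Sx\cap W\ne0$, because $\omega$ has zero radical. So $Y\subseteq\m M_0$. The module $M=M_0/Y$ therefore has $M/\m M=V$ and $\Soc M=W$, and $\omega$ is hamiltonian on it. It is a factor of $X$, and it embeds in $(E_{\m^{L+1}})^d$. This gives the bound on its length.
\end{proof}

\point{3.3}
Let $k\ge2$, and let $W$ be the field with $3^k$ elements, with basis $y_0,\dots,y_{k-1}$ over $\F$. Put $V=W^k$, and identify $W$ with the first factor. For $v=(v_0,\dots,v_{k-1})$, let $\pi_i(v)=v_i$, and let $\varepsilon_i(v)\in\F$ be the $i$-th coordinate of $v_0$. Define
\[
\omega=\sum_{i=1}^{k-1}\varepsilon_0\wedge\varepsilon_i\wedge\pi_i .
\]
We have $\omega(y_0,y_i,v)=v_i$ for $i\ge1$. So the values span $W$, and an element $v$ of the radical lies in the first factor. For such $v$, every $\varepsilon_0\wedge\varepsilon_i$ must vanish on $\{v\}\times V$, whence $v=0$.

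If $v_0\ne0$, the elements $y_iv_0$ span $W$. If $v_0=0$, then $\omega(v,V,V)$ lies in the span of $v_1,\dots,v_{k-1}$. So 3.2 applies to the $2k-1$ maps $v\mapsto y_iv_0$ $(0\le i<k)$ and $\pi_i$ $(1\le i<k)$. It gives a hamiltonian form with $r=k^2$ on a module of length at most $k^2(2k-1)$.

\point{3.4}
Let $k\ge3$, $V=\F^k$, $W=\Lambda^3V$ and $\omega(x,y,z)=x\wedge y\wedge z$. Apply 3.2 to the $\binom k2$ maps $v\mapsto v\wedge e_i\wedge e_j$, where $(e_i)$ is a basis of $V$. We get a hamiltonian form with $d=\binom k3$ on a module of length at most $k^5/8$.

\point{3.5 Remark.}
In all three examples $\omega(x,y,z)\in\m x$. Hence $\omega$ stays hamiltonian, with the same $r$ and $d$, when it is pulled back to $M\times\F^j$. The length can thus be raised to any larger value.

\section{Cocyclic modules}

\begin{claim}{4.1 Proposition}
Every pair consisting of a cocyclic $R$-module and a non-zero hamiltonian form is isomorphic to exactly one pair $(E_J,\omega)$, where $J$ is an ideal of $S$ and $\omega:V_J^3\to\F$ is a non-zero alternating trilinear form. All these pairs occur.
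\end{claim}

\begin{proof}
The values of a hamiltonian form are annihilated by $I$. So a cocyclic module carrying a non-zero one has socle $\F$ and is isomorphic to some $E_J$. Since $\F\subseteq Rx$ for every non-zero $x\in E$, the hamiltonian forms on $E_J$ are all the alternating trilinear forms on $V_J$.

An isomorphism $(E_J,\omega)\to(E_{J'},\omega')$ extends to an endomorphism of $E$, so it is multiplication by some $u\in S$. It is injective on $\F$, so $u$ is a unit and $J=J'$. On both $V_J$ and $\F$, the element $u$ acts as the same sign $\varepsilon$. Thus $\varepsilon^3\omega'=\varepsilon\omega$, that is, $\omega'=\omega$.
\end{proof}

Let $\gauss{\rho}{k}$ be the number of $k$-dimensional subspaces of $\F^\rho$, and let $\ell(J)$ be the length of $S/J$. Put
\[
B_k(z)=\sum_J\gauss{\rho(J)}{k}z^{\ell(J)},
\]
where $J$ runs over all ideals of finite index in $S$, including $S$ itself.

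\begin{claim}{4.2 Lemma}
For every $k\ge0$,
\[
B_k(z)=\frac{z^{k(k+1)/2}}{\prod_{i=1}^k(1-3^iz^i)\ \prod_{j\ge1}(1-3^{j-1}z^j)} .
\]
\end{claim}

\begin{proof}
Let $k\ge1$. We count pairs of ideals of finite index with $\m J\subseteq J'\subseteq J$ and $\dim J/J'=k$, giving each the weight $z^{\ell(J')}$. For fixed $J'$ there are $\gauss{\rho(J')}{k}$ choices of $J$. For fixed $J$, by (1), the number of choices of $J'$ is
\[
\gauss{\rho(J)+1}{k}=3^k\gauss{\rho(J)}{k}+\gauss{\rho(J)}{k-1}.
\]
Hence $B_k=z^k(3^kB_k+B_{k-1})$, and so
\[
B_k=B_0\,z^{k(k+1)/2}\prod_{i=1}^k(1-3^iz^i)^{-1}.
\]

The sum $\sum_k(-1)^k3^{\binom k2}\gauss{\rho}{k}$ is $1$ for $\rho=0$ and $0$ for $\rho>0$. The only ideal of finite index with $\rho(J)=0$ is $S$. Therefore
\[
1=\sum_{k\ge0}(-1)^k3^{\binom k2}B_k
=B_0\sum_{k\ge0}\frac{(-z)^k(3z)^{\binom k2}}{\prod_{i=1}^k(1-(3z)^i)}
=B_0\prod_{j\ge0}\bigl(1-z(3z)^j\bigr),
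\]
where the last step is Euler's identity.
\end{proof}

Let $\gamma_r$ be the number of alternating trilinear forms on $\F^r$ with zero radical. A space of dimension $\rho$ carries $\gauss{\rho}{r}\gamma_r$ forms whose radical has codimension $r$. M\"obius inversion on the lattice of subspaces gives
\begin{equation}
\gamma_r=\sum_{j=0}^r(-1)^{r-j}3^{\binom{r-j}2+\binom j3}\gauss rj .
\end{equation}
Thus $\gamma_1=\gamma_2=\gamma_4=0$, $\gamma_3=2$ and $\gamma_5=56628$. For odd $r\ge3$, the form $\varepsilon_1\wedge(\varepsilon_2\wedge\varepsilon_3+\dots+\varepsilon_{r-1}\wedge\varepsilon_r)$ has zero radical, where the $\varepsilon_i$ are the coordinate functions. Taking direct sums shows that $\gamma_r>0$ for all $r\ge5$.

\section{Socles and ranks}

For an element $x$ of a finite $S$-module, let $o(x)$ be the greatest $i$ with $\Ann x\subseteq\m^i$. The graded ring of $S$ is the domain $\F[u,v]$, and $(\Ann x)(\Ann y)$ annihilates $x\pm y$. Hence
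\begin{equation}
o(x\pm y)\le o(x)+o(y).
\end{equation}

\begin{claim}{5.1 Lemma}
Let $X$ be an $S$-module of finite length $n$.

\textup{(i)} If $0\ne x\in X$, then $\Soc(Sx)\subseteq\m^{o(x)-1}x$ and $\dim\Soc(Sx)\le o(x)\le\sqrt{2n}$.

\textup{(ii)} For every $j\ge0$, we have $n\ge\frac{j+2}2\dim(\m^jX\cap\Soc X)$.
\end{claim}

\begin{proof}
Pass to the $\m$-adic associated graded module, and extend scalars to the algebraic closure $\overline\F$. Lengths are preserved, and initial forms of socle elements lie in the socle. So it is enough to treat a graded module $G$ over $P=\overline\F[u,v]$, of finite length and generated in degree $0$.

First let $G=P/J$, where $J$ has initial degree $o\ge1$. For $i<o$ we have $\dim G_i=i+1$, so $\dim G\ge o(o+1)/2$. There is no socle in degrees below $o-1$.

Choose a form of degree $o$ in $J$ and a linear form $\lambda$ not dividing it. Then $\lambda G_i=G_{i+1}$ for $i\ge o-1$, and so $\dim(\Soc G)_i\le\dim G_i-\dim G_{i+1}$. Summing, we obtain
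\[
\dim(\Soc G)_{\ge i}\le\dim G_i\qquad(i\ge o-1).
\]
The case $i=o-1$ completes the proof of (i).

Put $\sigma=\dim(\Soc G)_{\ge j}$, so that $\sigma\le o$. Suppose $\sigma\le j+1$. For all $i\le j$ we have
\[
\dim G_i\ge\min(i+1,\sigma)\ge\sigma\,\frac{i+1}{j+1},
\]
and summing gives $\dim G\ge\sigma(j+2)/2$. If $\sigma>j+1$, the same bound follows from $\dim G\ge\sigma(\sigma+1)/2$. This proves (ii) for cyclic $G$.

In general, take the submodule $G'$ generated by a non-zero element of degree $0$. Length is additive and $\dim(\Soc G)_{\ge j}$ is subadditive along $0\to G'\to G\to G/G'\to0$. So (ii) follows by induction on $\dim G_0$.
\end{proof}

\begin{claim}{5.2 Lemma}
Let $X$ be an $S$-module of finite length $n$, and let $e=\max_{x\in X}o(x)$. Suppose that subspaces $D_x\subseteq\Soc(Sx)$, $x\in X$, satisfy $D_{x+y}\subseteq D_x+D_y$. Then $n\ge\frac e4\dim\sum_xD_x$.
\end{claim}

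\begin{proof}
We may assume $X\ne0$. Call $x$ \emph{long} if $o(x)\ge e/2$, and fix $x_0$ with $o(x_0)=e$. If $x$ is not long, then $x-x_0$ is long by (4), and $D_x\subseteq D_{x_0}+D_{x-x_0}$. So $\sum_xD_x$ is already the sum over the long elements. By 5.1(i), it lies in $\m^jX\cap\Soc X$ for $j=\lceil e/2\rceil-1$. Now apply 5.1(ii).
\end{proof}

In the rest of this section, a bar over a vector space denotes extension of scalars to $\overline\F$.

\begin{claim}{5.3 Lemma}
Let $b:V\times T\to W$ be a bilinear map of finite-dimensional $\F$-spaces, with $\dim b(v,T)\le a$ for all $v\in V$. Choose $y\in\overline V$ so that $Y=b(y,\overline T)$ has the greatest possible dimension, say $a'$. Then:

\textup{(i)} $a'\le3a/2$.

\textup{(ii)} If $\beta\in\overline T$ and $b(y,\beta)=0$, then $b(\overline V,\beta)\subseteq Y$.

\textup{(iii)} There are linear forms $f_1,\dots,f_{a'}$ on $W$ with the following property: if $\beta\in T$ and $f_ib(V,\beta)=0$ for all $i$, then $b(V,\beta)=0$.
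\end{claim}

\begin{proof}
(i) Some minor of size $a'$ of the matrix of $b(v,-)$ is a non-zero polynomial of degree $a'$ in the coordinates of $v$. At every point of $V$ the matrix has rank at most $a$, so the minor vanishes there with multiplicity at least $a'-a$. By the multiplicity Schwartz--Zippel lemma \cite{DKSS}, the multiplicities of a non-zero polynomial of degree $a'$ at the points of $\F^k$ add up to at most $a'3^{k-1}$. Hence $3(a'-a)\le a'$.

(ii) Choose $\beta_1,\dots,\beta_{a'}$ so that the vectors $b(y,\beta_i)$ form a basis of $Y$. Suppose $b(v,\beta)\notin Y$. For all but finitely many $\varepsilon\in\overline\F$, the vectors $b(y+\varepsilon v,\beta_i)$ and $b(y+\varepsilon v,\beta)=\varepsilon b(v,\beta)$ are then independent. This contradicts the choice of $y$.

(iii) The linear forms on $W$ span the dual of $\overline W$. So $a'$ of them can be chosen which have no common non-trivial zero on $Y$. If they all annihilate $b(V,\beta)$, then $b(y,\beta)=0$. By (ii), $b(V,\beta)$ lies in $Y$, and so it is zero.
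\end{proof}

\begin{claim}{5.4 Proposition}
Let $M$ be an $S$-module of finite length $n$, and let $\omega\in H(M)$. Then $n\ge r^{3/2}/7$ and $n\ge d^{5/3}/8$.
\end{claim}

\begin{proof}
We may assume $\omega\ne0$. Let $W_x\subseteq\Soc(Sx)$ be the span of $\omega(x,M,M)$. Put
\[
a=\max_{x\in M}\dim W_x,\qquad s=\max_{f\in N}\dim U_f,
\]
where $N=\Hom(M,E)$. We apply 5.3 to $V=M/Z(\omega)$, $T=\Lambda^2V$, $W=A(\omega)$ and $b(v,\beta)=\omega(v\wedge\beta)$.

\emph{The first inequality.} Extend the forms $f_i$ of 5.3(iii) to elements of $N$. Suppose $x$ lies in the radical of every $\omega_{f_i}$. Taking $\beta=x\wedge z$ with $z$ arbitrary, we get $x\in Z(\omega)$. Hence
\[
r\le a's\le 3as/2.
\]

Let $e=\max_{f\in N}o(f)$. By 2.3 and 5.1(i), we have $s\le e$. We claim that $a\le2e$. Choose $x$ with $\dim W_x=a$, and put $k=\lceil a/2\rceil$. By 5.1(i),
\[
\Ann x\subseteq\m^a\subseteq\m^{2k-1}\subseteq(3^k,t^k).
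\]
The module $S/(3^k,t^k)$ has simple socle and so embeds in $E$. The resulting map $Sx\to S/(3^k,t^k)\to E$ extends to some $f\in N$. Then $\Ann f\subseteq(3^k,t^k)\subseteq\m^k$, which proves the claim.

It follows that $r\le3e^2$. The spaces $U_f$ satisfy the hypothesis of 5.2, and their sum is the annihilator of $Z(\omega)$, of dimension $r$. Thus
\[
n\ge\frac{er}4\ge\frac{r^{3/2}}{4\sqrt3}\ge\frac{r^{3/2}}7 .
\]

\emph{The second inequality.} Let $C\subseteq\Lambda^2\overline V{}^*$ be the annihilator of the kernel of $b(y,-)$. It has dimension $a'$. Let $D\subseteq\Lambda^3\overline V{}^*$ consist of the forms $f\omega$, where $f$ is a linear form on $\overline W$ vanishing on $Y$. The values of $\omega$ span $W$, so $\dim D=d-a'$. By 5.3(ii), every contraction of an element of $D$ with a vector lies in $C$.

Fix a basis of $V$ and order the exterior monomials lexicographically. The leading monomials of the elements of $C$ are the edges of a graph with $a'$ edges. If $\{i,j,k\}$ is the leading monomial of an element of $D$, then $\{i,j\}$ is the leading monomial of its contraction with the $k$-th basis vector. The same holds for the other two pairs. So the graph has at least $d-a'$ triangles.

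If $\lambda_i$ are the eigenvalues of its adjacency matrix, the number of triangles is $\frac16\sum\lambda_i^3\le\frac16(\sum\lambda_i^2)^{3/2}=\frac16(2a')^{3/2}$. Therefore
\[
d\le a'+\tfrac16(2a')^{3/2}\le\Bigl(1+\tfrac{\sqrt2}3\Bigr)\Bigl(\tfrac{3a}2\Bigr)^{3/2}\le(2a)^{3/2}.
\]
Finally, $\max_{x\in M}o(x)\ge a$ by 5.1(i). Applying 5.2 to the spaces $W_x$ gives $n\ge ad/4\ge d^{5/3}/8$.
\end{proof}

\begin{claim}{5.5 Proposition}
If $M$ is an $S$-module of finite length $n$, then $\dim H(M)\le n^2$.
\end{claim}

\begin{proof}
Take $V=M/\m M$, $T=H(M)\otimes\Lambda^2V$, $W=\Soc M$ and $b(v,\omega\otimes\beta)=\omega(v\wedge\beta)$. If $v$ is the class of $x$, then $b(v,T)\subseteq\Soc(Sx)$. By 5.1(i), Lemma 5.3 applies with $a\le\sqrt{2n}$.

Extend the forms $f_i$ of 5.3(iii) to elements of $N$. A hamiltonian form with $\omega_{f_i}=0$ for all $i$ is zero. So, by 2.3, the space $H(M)$ embeds in $\bigoplus_i\Lambda^3\Soc(Sf_i)$. Using 5.1(i) again, we get
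\[
\dim H(M)\le\tfrac32\sqrt{2n}\cdot\tfrac16(2n)^{3/2}=n^2.\qedhere
\]
\end{proof}

\section{Modules of length at most seven}

\begin{claim}{6.1 Proposition}
Consider the pairs $(M,\omega)$, where $M$ is a finite $S$-module and $0\ne\omega\in H(M)$. The length of $M$ is at least $6$, and $M$ is cocyclic if its length is $6$. There are exactly $82$ isomorphism classes of pairs in which $M$ has length $7$ and is not cocyclic.
\end{claim}

\begin{proof}
Choose $f\in N=\Hom(M,E)$ with $\omega_f\ne0$. Then $\dim U_f\ge3$, so $\Ann f\subseteq\m^3$ by 2.3 and 5.1(i). The module $S/\m^3$ has length $6$, and $M$ is cocyclic exactly when $N$ is cyclic. This proves the first two assertions.

Let $N$ be non-cyclic of length $7$. Then $Sf\simeq S/\m^3$, and $N=Sf+Sg$ with $\m g\subseteq\m f$. Write $3g=af$ and $tg=bf$, where $a,b\in\m$. Since $ta-3b\in\m^3$, we have $(a,b)\equiv(3c,tc)$ modulo $\m^2$ for some integer $c$. After replacing $g$ by $g-cf$, we may assume $a,b\in\m^2$. Thus $N$ is one of the modules
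\[
N_{a,b}=\langle f,g\mid\m^3f=0,\ 3g=af,\ tg=bf\rangle,\qquad a,b\in\m^2/\m^3 .
\]
Conversely, each $N_{a,b}$ is the pushout of the inclusion $\m\to S$ along the homomorphism $\m\to S/\m^3$ given by $3\mapsto a$, $t\mapsto b$. So it is non-cyclic of length $7$. Note that $\m^2g=0$.

Put $\Delta(a,b)=ta-3b\in\m^3/\m^4$. The map $\Delta$ is onto, and its kernel consists of the pairs $(3c,tc)$ with $c\in\m$. Replacing $g$ by $\pm g+cf$ therefore shows that $N_{a,b}\simeq N_{a',b'}$ whenever $\Delta(a',b')=\pm\Delta(a,b)$.

For the converse, let $f'=uf+\beta g$ and $g'=cf+\varepsilon g$ generate $N_{a,b}$ and satisfy the relations of $N_{a',b'}$. Since $\m^2g'=0$, we have $c\in\m$. Hence $u$ and $\varepsilon$ are units. The relations read $\varepsilon a+3c\equiv ua'$ and $\varepsilon b+tc\equiv ub'$ modulo $\m^3$. So $\varepsilon\Delta(a,b)=u\Delta(a',b')$. As $|\m^3/\m^4|=81$, there are $1+80/2=41$ modules up to isomorphism.

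We now apply 2.3 to $N_{a,b}$. Since $o(g)\le2$, a hamiltonian form must have $\omega_g=0$. Also $\omega_f$ must lie in the one-dimensional space $\Lambda^3(\m^2f)$. These conditions are sufficient. Indeed, for $f'=uf+\beta g$, either $u\in\m$ and $\omega_{f'}=0$, or $u$ is a unit and $\m^2f=\m^2f'\subseteq\Soc(Sf')$. So there are two non-zero hamiltonian forms.

An automorphism preserves $\m N+Sg$, which is the submodule annihilated by $\m^2$. It acts on $N/(\m N+Sg)$ and on $\m^2f$ by one and the same sign, hence by that sign on $\Lambda^3(\m^2f)$ too. So it fixes both forms, and there are $2\cdot41$ classes.
\end{proof}

\section{The synthesis}

For a module $M$ with a hamiltonian form $\omega$, choose $\tau$ with $\overline\tau=\omega$ as in Section~2. Let $D(M,\omega)$ be the set $M$ with the multiplication
\[
x\cdot y=\x x+(1-\x)y-\tau(x,y,x-y).
\]

\begin{claim}{7.1 Theorem}
The hamiltonian distributive quasigroups are, up to isomorphism, precisely the quasigroups $D(M,\omega)$. Two of them are isomorphic if and only if the corresponding pairs are isomorphic. The quasigroup $D(M,\omega)$ is medial if and only if $\omega=0$.
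\end{claim}

\begin{proof}
Both $\x$ and $1-\x$ are congruent to $-1$ modulo $I$. So $D(M,\omega)$ is the quasigroup attached to $Q(M,\omega)$ by 1.3(a). Now apply 2.2.
\end{proof}

Let $h(n)$ be the number of isomorphism classes of non-medial hamiltonian distributive quasigroups of order $3^n$. Let $\hs(n)$ count the subdirectly irreducible ones, and let $\hs(n,r)$ count those among the latter whose centre has index $3^r$.

\begin{claim}{7.2 Theorem}
\textup{(i)} Let $J$ run over the ideals of $\mathbb Z_3[[t]]$, and let $\omega$ run over the non-zero alternating trilinear forms $V_J^3\to\F$. The quasigroups $D(E_J,\omega)$ represent every subdirectly irreducible non-medial hamiltonian distributive quasigroup exactly once.

\textup{(ii)} An ideal $J$ contributes $3^{\binom{\rho(J)}3}-1$ quasigroups, each of order $|S/J|$ if this is finite. The infinite ones are countable and fall into $2^{\aleph_0}$ isomorphism classes.

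\textup{(iii)} For $r\ge3$, with $\gamma_r$ given by \textup{(3)},
\[
\sum_n\hs(n,r)z^n=\frac{\gamma_r\,z^{r(r+1)/2}}{\prod_{i=1}^r(1-3^iz^i)\ \prod_{j\ge1}(1-3^{j-1}z^j)} .
\]
In particular, $\hs(n,r)>0$ if and only if $r\ne4$ and $n\ge r(r+1)/2$. The values of $\hs(n)$ for $n=6,\dots,10$ are $2$, $8$, $50$, $248$, $1130$.

\textup{(iv)} $\log_3\hs(n)=\frac{\sqrt2}3n^{3/2}+O(n)$.
\end{claim}

\begin{proof}
Part (i) follows from 7.1, 2.2 and 4.1. For (ii), note that $E$ is countable and that $S$ has at most $2^{\aleph_0}$ ideals. The ideals $(t-3c)\m^3$, $c\in\mathbb Z_3$, are distinct and have infinite index. By (1), they have $\rho=3$.

The series in (iii) is $\gamma_rB_r(z)$, so 4.2 applies.

For (iv), the coefficient of $z^n$ in $B_r$ is at most $3^{O(n)}$, uniformly in $r$, and it is zero unless $r\le\sqrt{2n}$. Together with $\gamma_r\le3^{\binom r3}$, this gives the upper bound. Now let $k$ be the greatest integer with $k(k+1)/2\le n$. By 4.2, some ideal has $\ell(J)=n$ and $\rho(J)\ge k$. So $\hs(n)\ge3^{\binom k3}-1$, and $k=\sqrt{2n}+O(1)$.
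\end{proof}

\begin{claim}{7.3 Theorem}
\textup{(i)} A non-medial hamiltonian distributive quasigroup of finite order $m$ exists if and only if $729\mid m$ and $m\not\equiv2\pmod4$.

\textup{(ii)} $h(6)=2$ and $h(7)=90$.

\textup{(iii)} $\frac16n^2-O(n^{3/2})\le\log_3h(n)\le2n^2+n$ for $n\ge6$.
\end{claim}

\begin{proof}
(i) Let $M=M_I\times M'$ be finite and carry a non-zero hamiltonian form. By 1.4 and 6.1, $729$ divides $|M_I|$. The $2$-primary part of $M$ is a submodule. It cannot have order $2$, since both $\x$ and $1-\x$ act invertibly on it.

Conversely, let $m=3^nm'$, where $n\ge6$, $3\nmid m'$ and $m'\not\equiv2\pmod4$. There is a product $M'$ of finite fields, each with more than two elements, such that $|M'|=m'$. Let $\x$ act on each factor as an element other than $0$ and $1$. By 7.2(iii), there is an $S$-module $M_I$ of length $n$ with a non-zero hamiltonian form. Pull this form back to $M_I\times M'$.

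(ii) Here $|M'|\le3$. On a module of order $3$, the element $\x$ acts as $-1$, so $I$ annihilates it. Hence $M'=0$. Now 6.1 and 7.2(iii) give $h(6)=\hs(6)=2$ and $h(7)=\hs(7)+82=90$.

(iii) There are at most $2^n$ abelian groups of order $3^n$, and each has at most $3^{n^2}$ endomorphisms. So there are at most $2^n3^{n^2}$ modules of this order. By 1.4 and 5.5, each carries at most $3^{n^2}$ hamiltonian forms.

For the lower bound, let $n\ge9$ and $k=\lfloor\sqrt n\rfloor$. Enlarge the module of 3.1 to a module $M$ of length $n$, as in 3.5. It carries at least $3^{k\binom k3}$ hamiltonian forms. The automorphisms of $M$ act on these through their actions on $M/\m M$ and $\Soc M$, both of dimension $k+n-k^2\le3k$. So every orbit has at most $3^{18k^2}$ elements. Hence $h(n)\ge(3^{k\binom k3}-1)\,3^{-18k^2}$.
\end{proof}

\begin{claim}{7.4 Theorem}
Let $Q$ be a finite hamiltonian distributive quasigroup whose centre has index $3^r$ and whose associator has order $3^d$. Then
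\[
|Q|\ge3^{r^{3/2}/7}\qquad\text{and}\qquad|Q|\ge3^{d^{5/3}/8}.
\]
The exponents $3/2$ and $5/3$ are best possible. More precisely, among such quasigroups of order $3^n$, the greatest value of $r$ is $\Theta(n^{2/3})$ and the greatest value of $d$ is $\Theta(n^{3/5})$.
\end{claim}

\begin{proof}
The inequalities follow from 7.1, 2.2, 1.4 and 5.4. For the matching examples, use 3.3 with $k=\lfloor(n/2)^{1/3}\rfloor$ and 3.4 with $k=\lfloor(8n)^{1/5}\rfloor$. Raise the length to $n$ by 3.5.
\end{proof}

\point{7.5 Remark.}
Taking $k=4$ in 3.3 gives $r=16$ at an order of at most $3^{112}$, whereas $r(r+1)/2=136$. So the bound $n\ge r(r+1)/2$ of 7.2(iii) does need subdirect irreducibility.

\point{7.6 Remark.}
By 3.1, every alternating trilinear map between finite $\F_3$-spaces, with zero radical and with values spanning the target, is the associator map of a finite hamiltonian distributive quasigroup. Any list of the whole class in the manner of Dedekind would thus have to contain all these maps. We do not obtain an exact formula for $h(n)$, nor the best constants in 7.3(iii) and 7.4.

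\begin{thebibliography}{99}

\bibitem{Br} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Analysis (2022).

\bibitem{De} R. Dedekind, \emph{Ueber Gruppen, deren s\"ammtliche Theiler Normaltheiler sind}, Math. Ann. 48 (1897), 548--561.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. 42 (2013), 2305--2328; arXiv:0901.2529.

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{HKN} D. Herbera, T. Kepka and P. N\v emec, \emph{Hamiltonian selfdistributive quasigroups}, arXiv:math/0403181.

\bibitem{HS} Y.-N. Hsiao and A. Szenes, \emph{Refined Hilbert schemes, E-polynomials, and the number of generators of finite colength ideals in the plane}, arXiv:1806.03955.

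\bibitem{Hs} T. Hsu, \emph{Class 2 Moufang loops, small Frattini Moufang loops, and code loops}, arXiv:math/9611214.

\bibitem{JSV} P. Jedli\v cka, D. Stanovsk\'y and P. Vojt\v echovsk\'y, \emph{Distributive and trimedial quasigroups of order 243}, arXiv:1603.00608.

\bibitem{Ke} T. Kepka, \emph{Hamiltonian quasimodules and trimedial quasigroups}, Acta Univ. Carolin. Math. Phys. 26 (1985), no.~1, 11--20.

\bibitem{KN} T. Kepka and P. N\v emec, \emph{Trilinear constructions of quasimodules}, Comment. Math. Univ. Carolin. 21 (1980), 341--354.

\bibitem{Lu} G. Lustig, \emph{\"Uber die Zetafunktion einer arithmetischen Mannigfaltigkeit}, Math. Nachr. 14 (1955), 309--330.

\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{MZ} G. Moshkovitz and D. G. Zhu, \emph{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

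\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. 20 (2011), 47--100.

\bibitem{No} D. A. Norton, \emph{Hamiltonian loops}, Proc. Amer. Math. Soc. 3 (1952), 56--65.

\bibitem{So} J.-P. Soublin, \emph{\'Etude alg\'ebrique de la notion de moyenne}, J. Math. Pures Appl. 50 (1971), 53--264.

\bibitem{St} D. Stanovsk\'y, \emph{A guide to self-distributive quasigroups, or latin quandles}, arXiv:1505.06609.

\end{thebibliography}

\end{document}
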